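\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\U{\mathcal U}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\Gm{\mathbb G_{\mathrm m}}
\def\dcf{\operatorname{DCF}_0}
\def\ccm{\operatorname{CCM}}
\def\aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\tp{\operatorname{tp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[K\"ahler manifolds without differential-algebraic models]{A compact K\"ahler threefold with no differential-algebraic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

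\begin{document}

\begin{abstract}
It is shown that the first order theory of compact K\"ahler manifolds is not interpretable in the theory of differentially closed fields of characteristic zero. The obstruction is a duality theorem for definable biextensions, proved by Kummer theory. More precisely,
\begin{enumerate}
\item an explicit K\"ahler threefold is shown not to be interpretable,
\item interpretability is characterised arithmetically for a class of $\PP^1$-bundles over nonalgebraic tori, and
\item non-K\"ahler examples are found already in dimension two.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Compact complex manifolds and algebraic differential equations have strikingly similar model theories. In both $\ccm$ and $\dcf$, the sets of finite rank are built from a pure algebraically closed field, from modular groups, and from geometrically trivial sets, with nonalgebraic simple tori corresponding to Manin kernels. The analogy has been a source of theorems on both sides; see \cite{icm,meromorphic,jets}. It raises the question of whether compact complex manifolds, or at least the K\"ahler ones, can actually be interpreted in a differentially closed field. As far as we know this has remained open, even with an algebraically closed field in place of a differentially closed one. We answer it in the negative.

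We state the results about manifolds first. A compact complex manifold $X$ is viewed as a first order structure with a predicate for each closed analytic subset of each $X^n$. We say that $X$ is \emph{interpretable in $\dcf$} if some structure elementarily equivalent to $X$ is interpretable, with parameters, in a differentially closed field of characteristic zero. The interpreting set may have infinite rank, and the field may induce additional structure on it.

\begin{theorem}\label{main-intro}
There is a compact K\"ahler threefold $X$ that is not interpretable in $\dcf$. In particular, no bijection from $X$ to an algebraic or differential-algebraic variety in characteristic zero takes the analytic subsets of all the $X^n$ to constructible sets.
\end{theorem}

This appears as Theorem~\ref{threefold} below. The threefold is $\PP(\OO\oplus L)$, for a line bundle $L$ on a two-dimensional torus with multiplication by $\QQ(\sqrt{1+i})$. Products with projective spaces give examples in every higher dimension.

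Nonalgebraicity is not in itself an obstruction. For instance, a simple nonalgebraic torus of dimension $g$ is always interpretable in the complex field, being isomorphic to a reduct of the algebraic variety $(\CC^\times)^{2g}$; see Remark~\ref{torusalone}. The closest precedent for Theorem~\ref{main-intro} is the construction by Hrushovski and Zilber \cite{HZ} of Zariski geometries that are not interpretable in any algebraically closed field. Those are abstract finite covers of algebraic curves rather than complex manifolds.

The idea of ruling out algebraic models by means of a number field acting on a torus comes from Voisin's solution of the Kodaira problem \cite{voisin}. She also used Poincar\'e bundles in \cite{voisin2}. Her obstruction lives in the cohomology ring, whereas an interpretation need not respect any topology. Note too that the Kodaira problem has a positive answer for threefolds \cite{lin}.

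For tori with many endomorphisms our obstruction is the only one. If $T$ is a complex torus, write $\End^0(T)=\End(T)\otimes\QQ$. A line bundle $L$ on $T$ is \emph{nondegenerate} if $c_1(L)$ is a nondegenerate alternating form on $H_1(T,\QQ)$. Adjunction with respect to this form is then an involution $\dagger$ of $\End^0(T)$. The following is Theorem~\ref{criterion}; the terminology of types is recalled in Section~\ref{sec:threefold}.

\begin{theorem}\label{criterion-intro}
Suppose $T$ is a simple nonalgebraic torus of dimension $g$ such that $K=\End^0(T)$ is a field of degree $2g$. Let $L$ be a nondegenerate line bundle on $T$ and $X=\PP(\OO\oplus L)$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is interpretable in $\dcf$,
\item[(ii)] there is a diffeomorphism from $X$ to a smooth projective variety that takes the analytic subsets of every $X^n$ to algebraic sets,
\item[(iii)] $K$ has a type $\Psi$, induced from a CM subfield, with $\Psi\circ\dagger=\overline\Psi$.
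\end{itemize}
\end{theorem}

Both outcomes occur; see Remark~\ref{bothoccur}. Without the K\"ahler condition there are examples in dimension two, which is the least possible. The following is Theorem~\ref{kodaira}.

\begin{theorem}\label{kodaira-intro}
Let $L$ be a line bundle of nonzero degree on an elliptic curve, let $L^\times$ be the complement of its zero section, and let $0<|q|<1$. The Kodaira surface $L^\times/q^{\ZZ}$ is not interpretable in $\dcf$.
\end{theorem}

We do not know whether every compact K\"ahler surface is interpretable.

Behind these three results is a theorem about differential-algebraic groups. A line bundle on a torus gives rise to a \emph{biextension} in the sense of Mumford \cite{mumford}. Its Weil pairings are maps between finite groups, so they survive any interpretation. On the other hand, to each connected commutative group $G$ definable in $\dcf$ one can attach a semiabelian variety $S(G)$ with the same torsion. We prove the following as Theorem~\ref{duality}; the terms are defined in Section~\ref{sec:biext}.

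\begin{theorem}\label{duality-intro}
In $\dcf$, let $A$ and $C$ be connected commutative definable groups with $S(C)\cong\Gm$, and let $P$ be a nondegenerate definable biextension of $A\times A$ by $C$. Then $S(A)$ is an abelian variety, and there is an isogeny $\lambda:S(A)\to S(A)^\vee$ such that
$$\lambda\circ S(f')=S(f)^\vee\circ\lambda$$
for every pair $(f,f')$ of definable endomorphisms of $A$ that is adjoint for $P$.
\end{theorem}

For algebraic biextensions, statements of this kind belong to Deligne's theory of $1$-motives \cite[\S10]{deligne}, as does the link between Weil pairings and the Galois action on torsion that we use. What has to be shown is that they persist for biextensions that are merely definable.

\subsection{Notation}
``Definable'' allows parameters. Commutative groups are written additively, except for $\CC^\times$. We write $G[n]$ for the $n$-torsion of $G$, and $\mathcal A^\vee$ for the dual of an abelian variety $\mathcal A$. Unions of parameter sets are denoted by juxtaposition.

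\section{Preliminaries on definable groups}

\noindent
Until Section~\ref{sec:ccm} we work in a sufficiently saturated and homogeneous $\U\models\dcf$, and we identify algebraic groups with their $\U$-points. Recall that $\dcf$ is $\omega$-stable and eliminates imaginaries. We need two standard facts about its groups.

\begin{fact}\label{embedding}
\begin{itemize}
\item[(a)] Every connected commutative definable group is definably isomorphic to a Zariski dense subgroup of a connected commutative algebraic group.
\item[(b)] If $G$ is a Zariski dense definable subgroup of a connected commutative algebraic group $\overline G$, then $\overline G/G$ is torsion-free.
\end{itemize}
\end{fact}

Part (a) is a case of Pillay's embedding theorem \cite{pillay}. Part (b) goes back to Buium \cite{buium}, and we recall the reason for it. Let $\nabla_r:\overline G\to\tau_r\overline G$ be the canonical homomorphism to the $r$th prolongation, and let $H$ be the Zariski closure of $\nabla_r(G)$. For large $r$ we have $G=\nabla_r^{-1}(H)$. The projection $\tau_r\overline G\to\overline G$ has unipotent kernel and maps $H$ onto $\overline G$. So $\overline G/G$ embeds in the unipotent group $\tau_r\overline G/H$.

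In the situation of (b), $G$ is therefore divisible and contains all the torsion of $\overline G$. In particular, a commutative definable group is connected if and only if it is divisible, and then each $G[n]$ is finite.

\subsection{Semiabelian hulls}
We will use repeatedly that torsion points are Zariski dense in every algebraic subgroup of a semiabelian variety.

\begin{lemma}\label{hull}
Let $G$ be a connected commutative definable group. There is a definable homomorphism $h_G:G\to S(G)$ to a semiabelian variety such that
\begin{itemize}
\item[(a)] $h_G$ is bijective on torsion, and
\item[(b)] every definable homomorphism from $G$ to a semiabelian variety is of the form $\varphi\circ h_G$ for a unique homomorphism $\varphi$ of algebraic groups.
\end{itemize}
\end{lemma}

\begin{proof}
Embed $G$ densely in $\overline G$ by Fact~\ref{embedding}(a). By Chevalley's structure theorem, the quotient $S(G)$ of $\overline G$ by its maximal vector subgroup is semiabelian. Let $h_G$ be the restriction of the quotient map. Vector groups are uniquely divisible, so (a) follows from Fact~\ref{embedding}(b).

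Suppose $f:G\to S'$ is a definable homomorphism with $S'$ semiabelian. Let $\Gamma\leq\overline G\times S'$ be the Zariski closure of the graph of $f$. It is connected, so its torsion lies in that graph by Fact~\ref{embedding}(b). The kernel of the surjection $\Gamma\to\overline G$ is thus a torsion-free algebraic subgroup of $S'$, and so is trivial. Hence $f$ extends to an algebraic homomorphism $\overline G\to S'$. This extension kills vector groups, and so factors through $S(G)$. Uniqueness holds because $h_G$ has dense image.
\end{proof}

We call $S(G)$ the \emph{semiabelian hull} of $G$. By (b) it is unique up to a unique isomorphism, and $S$ is an additive functor. We denote by $D(G)$ the maximal algebraic subtorus of $S(G)$. A torsion point of $G$ is \emph{toric} if its image lies in $D(G)$.

\begin{lemma}\label{exact}
If $0\to C\to G\to A\to0$ is an exact sequence of connected commutative definable groups, then $0\to S(C)\to S(G)\to S(A)\to0$ is exact.
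\end{lemma}

\begin{proof}
Since $C$ is divisible, the first sequence is exact on torsion. By Lemma~\ref{hull}(a), so is the second. Torsion is dense in the kernels and images occurring in the second sequence, so it is exact.
\end{proof}

\subsection{Division points}
Over a model, the division points of a generic element have the largest possible Galois group. Naming finitely many more parameters changes this by a bounded amount.

\begin{lemma}\label{kummer}
Let $B$ be a connected commutative group definable over a small model $k\prec\U$. Let $b\in B$ be generic over $k$ and let $u$ be a finite tuple. There is $N\geq1$ with the following property: for all $n\geq1$, all $b'$ with $nb'=b$, and all $\beta\in B[n]$, some $\sigma\in\aut(\U/kbu)$ satisfies $\sigma(b')=b'+N\beta$.
\end{lemma}

\begin{proof}
By $\omega$-stability, $\tp(u/kb)$ has finitely many extensions to $\acl(kb)$, say $d$ of them. Set $N=d!$.

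Both $b'$ and $b'+\beta$ are interalgebraic with $b$ over $k$, so both realise the unique generic type of $B$. Choose $\tau\in\aut(\U/k)$ with $\tau(b')=b'+\beta$. Then $\tau$ fixes $b$. It also fixes $\beta$, since $B[n]$ is finite and $k$ is a model. Hence $\tau^N(b')=b'+N\beta$. Now $\tau$ permutes the $d$ extensions of $\tp(u/kb)$, so $\tau^N$ fixes each of them. The restriction of $\tau^N$ to $\acl(kb)$ therefore extends to an automorphism $\sigma$ fixing $u$.
\end{proof}

\section{Biextensions}\label{sec:biext}

\noindent
We begin with definitions that make sense for abstract groups.

\begin{definition}
Let $A,B,C$ be divisible commutative groups. A \emph{biextension} of $A\times B$ by $C$ is a set $P$ with a free action of $C$, a surjection $P\to A\times B$ whose fibres are the orbits, and two partial operations $+$ and $*$, such that:
\begin{enumerate}
\item for each $b\in B$, the operation $+$ makes the preimage $G_b$ of $A\times\{b\}$ a commutative group, and $G_b\to A$ is a homomorphism;
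\item for each $a\in A$, the operation $*$ makes the preimage of $\{a\}\times B$ a commutative group, and its projection to $B$ is a homomorphism;
\item both operations are $C$-equivariant in each argument;
\item $(x+y)*(x'+y')=(x*x')+(y*y')$ whenever both sides are defined.
\end{enumerate}
\end{definition}

Identifying $C$ with the orbit of the zero of $G_b$, we obtain exact sequences
$$0\to C\to G_b\to A\to0.$$
By (4), the map $*:G_b\times_AG_{b'}\to G_{b+b'}$ is a homomorphism. It lies over the identity of $A$ and restricts to addition $C\times C\to C$.

Fix $n\geq1$ and $b\in B$. Since $C$ is divisible, each $a\in A[n]$ has a lift $x\in G_b[n]$. Set
$$s_{n,b}(a):=x^{*n}=x*\cdots*x.$$
The lift is unique up to $C[n]$, and $(c\cdot x)^{*n}=(nc)\cdot x^{*n}$. So this is a well-defined homomorphism $s_{n,b}:A[n]\to G_{nb}[n]$, and $s_{n,b}(a)$ lies over $a$. Comparing these sections gives the usual \emph{Weil pairing}:

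\begin{lemma}\label{weil}
There is a bi-additive map $e_n:A[n]\times B[n]\to C[n]$ such that
$$s_{n,b+\beta}(a)-s_{n,b}(a)=e_n(a,\beta)$$
for all $b\in B$, $a\in A[n]$ and $\beta\in B[n]$.
\end{lemma}

\begin{proof}
Let $x\in G_b[n]$ and $y\in G_\beta[n]$ lift $a$. Then $x*y\in G_{b+\beta}[n]$ lifts $a$, and $(x*y)^{*n}=x^{*n}*y^{*n}$. The element $y^{*n}$ lies over $(a,0)$, so it is the translate of the identity for $*$ by some $c\in C$. The displayed difference is this $c$, which does not depend on $b$. Additivity in $\beta$ follows from this independence, and additivity in $a$ from that of the sections.
\end{proof}

\begin{definition}
We call $P$ \emph{nondegenerate} if there is $d\geq1$ such that, for every $n$, the left and right kernels of $e_n$ are killed by $d$.

When $P$ is definable, a pair of definable endomorphisms $f$ of $A$ and $f'$ of $B$ is \emph{adjoint} if for every $b\in B$ there is a definable homomorphism $G_{f'(b)}\to G_b$ that lies over $f$ and is the identity on $C$.
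\end{definition}

For the rest of this section, $P$ is a biextension definable in $\U$. Fix a small model $k$ over which $P$ and the hulls of $A$, $B$ and $C$ are defined. Every torsion point of these groups is then $k$-rational. The next lemma realises the Weil pairing by automorphisms of the field.

\begin{lemma}\label{galois}
Let $b\in B$ be generic over $k$ and let $u$ be a finite tuple. There is $N\geq1$ with the following property: for all $n$, all $a\in A[n]$ and all $\beta\in B[n]$, some $\sigma\in\aut(\U/kbu)$ satisfies
$$\sigma(y)-y=Ne_n(a,\beta)$$
for every torsion point $y\in G_b$ over $a$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{kummer}. Choose $b'$ with $nb'=b$, and $\sigma\in\aut(\U/kbu)$ with $\sigma(b')=b'+N\beta$. Then $\sigma(s_{n,b'}(a))=s_{n,b'+N\beta}(a)$, so the formula holds for $y=s_{n,b'}(a)$ by Lemma~\ref{weil}. Any other torsion point over $a$ differs from this one by a torsion point of $C$, and that is fixed by $\sigma$.
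\end{proof}

The Galois action on the torsion of a semiabelian variety is constrained by its maximal subtorus. We can now transfer that constraint to the pairing.

\begin{proposition}\label{weights}
There is $N\geq1$ such that for all $n$, all $a\in A[n]$ and all $\beta\in B[n]$:
\begin{itemize}
\item[(a)] if $a$ is toric then $Ne_n(a,\beta)=0$, and
\item[(b)] $Ne_n(a,\beta)$ is a toric point of $C$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $b\in B$ generic over $k$. The group $G_b$ is divisible, and Lemma~\ref{exact} gives an exact sequence
$$0\to S(C)\to S(G_b)\to S(A)\to0.$$
The quotient of $S(A)$ by the image of $D(G_b)$ is complete, so $D(G_b)\to D(A)$ is surjective. Being a surjection of tori, it is surjective on torsion.

Let $\pi:S(C)\to Q:=S(C)/D(C)$ be the quotient map. The homomorphism of abelian varieties $Q\to S(G_b)/D(G_b)$ has finite kernel, because $S(C)\cap D(G_b)$ is affine. By Poincar\'e reducibility there are $N_1\geq1$ and a homomorphism $r:S(G_b)\to Q$ whose restriction to $S(C)$ is $N_1\pi$.

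Choose a finite tuple $u$ such that the hull of $G_b$, the map $r$, and an isomorphism of $D(G_b)$ with a power of $\Gm$ are defined over $kbu$. Let $N_0$ be the integer given by Lemma~\ref{galois}. Given $n,a,\beta$, let $\sigma$ be as in that lemma.

If $a$ is toric then it lifts to a toric torsion point $y\in G_b$. Since $k$ contains the roots of unity, $\sigma$ fixes $h_{G_b}(y)$. As $h_{G_b}$ is injective on torsion, $\sigma$ fixes $y$. So $N_0e_n(a,\beta)=0$.

For arbitrary $a$, let $y$ be any torsion lift. Then $rh_{G_b}(y)$ is a torsion point of $Q$, and so is $k$-rational. Hence
$$0=rh_{G_b}(\sigma(y)-y)=\pi h_C\big(N_1N_0e_n(a,\beta)\big).$$
Thus $N=N_0N_1$ satisfies both (a) and (b).
\end{proof}

\section{Duality}

\noindent
We will use the Weil--Barsotti formula \cite[Chapter~VII]{serre}. For an abelian variety $\mathcal A$, it identifies the group of commutative algebraic extensions of $\mathcal A$ by $\Gm$, under Baer sum, with the points of $\mathcal A^\vee$. The identification is compatible with field automorphisms, and pullback along a homomorphism $\varphi$ corresponds to $\varphi^\vee$.

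\begin{theorem}\label{duality}
Let $P$ be a nondegenerate definable biextension of $A\times A$ by $C$, where $S(C)\cong\Gm$. Then $S(A)$ is an abelian variety, and there is an isogeny $\lambda:S(A)\to S(A)^\vee$ with $\lambda\circ S(f')=S(f)^\vee\circ\lambda$ for every adjoint pair $(f,f')$.
\end{theorem}

\begin{proof}
By Proposition~\ref{weights}(a) and nondegeneracy, the torsion of $D(A)$ has bounded exponent. So $D(A)$ is trivial and $S(A)$ is an abelian variety.

Identify $S(C)$ with $\Gm$, enlarging $k$ if necessary. By Lemma~\ref{exact}, each $S(G_b)$ is an extension of $S(A)$ by $\Gm$. Denote its class by $\xi(b)\in S(A)^\vee$.

We first check that $\xi:A\to S(A)^\vee$ is a homomorphism. The natural map
$$S(G_b\times_AG_{b'})\to S(G_b)\times_{S(A)}S(G_{b'})$$
is a morphism of extensions of $S(A)$ by $\Gm^2$ that is the identity at both ends, so it is an isomorphism. Thus $*$ induces a homomorphism from the right-hand side to $S(G_{b+b'})$, lying over the identity of $S(A)$ and restricting to multiplication $\Gm^2\to\Gm$. This says that $S(G_{b+b'})$ is the Baer sum of $S(G_b)$ and $S(G_{b'})$, as required. Similarly, if $(f,f')$ is adjoint then $S(G_{f'(b)})$ is the pullback of $S(G_b)$ along $S(f)$. That is,
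\begin{equation}\label{intertwine}
\xi\circ f'=S(f)^\vee\circ\xi.
\end{equation}

Next we show that $\xi$ is definable. By uniqueness of hulls, $\xi(\sigma b)=\sigma\xi(b)$ for all $\sigma\in\aut(\U/k)$. Hence $\xi(b)\in\dcl(kb)$, and there is a $k$-definable function $\xi_0$ that agrees with $\xi$ on the realisations of the generic type of $A$. For any $b\in A$, and any $x$ generic over $kb$, we have
$$\xi(b)=\xi_0(b+x)-\xi_0(x).$$
Since the generic type is definable, so is the graph of $\xi$.

By Lemma~\ref{hull}, $\xi=\lambda\circ h_A$ for an algebraic homomorphism $\lambda:S(A)\to S(A)^\vee$. As $h_A$ has dense image, \eqref{intertwine} gives the stated identity for $\lambda$.

It remains to see that $\ker\lambda$ is finite. Let $B$ be the connected component of $\ker\xi$, and restrict $P$ to a biextension of $A\times B$. For $b\in B$ generic over $k$, the extension $S(G_b)$ splits, so there is a retraction $r:S(G_b)\to\Gm$. Apply Lemma~\ref{galois} with $u$ defining $h_{G_b}$ and $r$. For torsion $y\in G_b$, the element $rh_{G_b}(y)$ is a root of unity and so is fixed by $\sigma$. Since $rh_{G_b}$ restricts to $h_C$ on $C$, we obtain $N\geq 1$ such that
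$$e_n(a,N\beta)=0\quad\text{for all } n,\ a\in A[n],\ \beta\in B[n].$$
By nondegeneracy, the torsion of $B$ has bounded exponent. The same then holds for $\ker\xi$, and hence for $\ker\lambda$ by Lemma~\ref{hull}(a). So $\ker\lambda$ is finite.
\end{proof}

\section{Applications to compact complex manifolds}\label{sec:ccm}

\noindent
Consider the many-sorted structure whose sorts are the reduced irreducible compact complex spaces, with a predicate for each closed analytic subset of a finite product of sorts. Its theory $\ccm$ eliminates quantifiers; see \cite{survey}.

Let $X$ be a compact complex manifold. Say that a set definable in this structure is \emph{covered by $X$} if it is the image of a definable subset of some $X^n$ under a definable map. By quantifier elimination, any collection of sets covered by $X$, together with any definable relations among them, is interpretable in $X$ alone. No parameters are needed, as points are analytic subsets.

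It follows that, \emph{if $X$ is interpretable in $\dcf$, then every such collection has an elementarily equivalent copy definable in $\U$}. Here we take $\U$ to extend the interpreting field, and we eliminate imaginaries. Divisibility and the axioms of a biextension pass to the copy. So do the finite groups of $n$-torsion points and the pairings $e_n$ between them, for each $n$.

\subsection{The biextension of a line bundle}\label{sec:mumford}
Let $T=V/\Lambda$ be a complex torus and $p:L\to T$ a line bundle. By the Appell--Humbert theorem \cite[Chapter~2]{BL}, $L$ has a factor of automorphy
$$\chi(\gamma)\exp\big(\pi H(v,\gamma)+\tfrac\pi2H(\gamma,\gamma)\big),\qquad\gamma\in\Lambda,\ v\in V.$$
Here $H$ is a hermitian form, linear in its first variable, $E=\operatorname{Im}H$ is integral on $\Lambda$ and represents $c_1(L)$, and $\chi$ is a semicharacter. Every integral alternating form of type $(1,1)$ arises in this way.

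Let $m,p_1,p_2:T\times T\to T$ be addition and the two projections. Set
$$M=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},$$
and let $P_L=M^\times$ be the complement of the zero section. Dividing factors of automorphy, we see that $P_L$ is the quotient of $V\times V\times\CC^\times$ by the relations
\begin{equation}\label{relations}
[v,w,t]=[v+\gamma,w,te^{\pi H(w,\gamma)}]=[v,w+\mu,te^{\pi H(v,\mu)}],\qquad\gamma,\mu\in\Lambda.
\end{equation}
The operations
$$[v,w,t]+[v',w,t']=[v+v',w,tt'],\qquad[v,w,t]*[v,w',t']=[v,w+w',tt']$$
respect these relations, and make $P_L$ a biextension of $T\times T$ by $\CC^\times$.

\begin{lemma}\label{analytic}
\begin{itemize}
\item[(a)] The biextension $P_L$ is definable in $\ccm$. The sets $T$, $\CC^\times$ and $P_L$ are covered by $\PP(\OO\oplus L)$.
\item[(b)] For $\gamma,\mu\in\Lambda$ we have $e_n(\gamma/n,\mu/n)=\exp(-2\pi iE(\gamma,\mu)/n)$. In particular, if $L$ is nondegenerate then so is $P_L$.
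\item[(c)] Suppose $f,f'\in\End(T)$ satisfy $E(fv,w)=E(v,f'w)$ for all $v,w\in V$. Then $(f,f')$ is adjoint for $P_L$, by a uniformly definable family of homomorphisms.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $P_L$ is Zariski open in the compact manifold $\PP(\OO\oplus M)$. The two operations and the action of $\CC^\times$ lie over holomorphic maps of compact manifolds. In local trivialisations they are monomials in the fibre coordinates times holomorphic units. Their graphs are therefore Zariski open in analytic subsets of the compactifications, and so are definable. The same applies to the surjection
\begin{equation}\label{cover}
\{(x,y,z)\in(L^\times)^3:p(x)=p(y)+p(z)\}\to P_L,\qquad(x,y,z)\mapsto x\otimes y^{-1}\otimes z^{-1}.
\end{equation}
Finally, $T$ is an image of $L^\times$, and $\CC^\times$ is in definable bijection with a fibre of $L^\times$.

(b) Let $b$ be the class of $w\in V$. By \eqref{relations}, the point $[\gamma/n,w,e^{\pi H(w,\gamma)/n}]$ is $n$-torsion in $G_b$. So
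$$s_{n,b}(\gamma/n)=[\gamma/n,nw,e^{\pi H(w,\gamma)}].$$
Replace $w$ by $w+\mu/n$, and use \eqref{relations} to bring the middle coordinate back to $nw$. The last coordinate is multiplied by
$$\exp\big(\pi(H(\mu,\gamma)-H(\gamma,\mu))/n\big)=\exp(-2\pi iE(\gamma,\mu)/n).$$
If $E$ is nondegenerate, both kernels of $e_n$ are killed by the index of $\Lambda$ in its dual lattice with respect to $E$.

(c) Since $f$ is $\CC$-linear, we have $H(fv,w)=H(v,f'w)$. By \eqref{relations}, the rule $[v,f'w,t]\mapsto[fv,w,t]$ then defines an isomorphism of line bundles $(1\times f')^*M\to(f\times1)^*M$. It is definable as in (a), and it gives the required homomorphisms.
\end{proof}

\begin{proposition}\label{necessary}
Let $L$ be a nondegenerate line bundle on a complex torus $T$ of dimension $g$. Suppose $\PP(\OO\oplus L)$ is interpretable in $\dcf$. Then there are a complex abelian variety $\mathcal A$ of dimension $g$, an embedding of rings $\rho:\End^0(T)\to\End^0(\mathcal A)$, and an isogeny $\lambda:\mathcal A\to\mathcal A^\vee$, such that
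$$\lambda\circ\rho(f^\dagger)=\rho(f)^\vee\circ\lambda\quad\text{for all }f\in\End^0(T).$$
\end{proposition}

\begin{proof}
Transfer to $\U$ the biextension $P_L$, the endomorphisms of $T$, and the families of Lemma~\ref{analytic}(c). We obtain a nondegenerate definable biextension of $A\times A$ by $C$, where $|A[n]|=n^{2g}$ and $|C[n]|=n$. The ring $\End(T)$ acts on $A$ by definable endomorphisms, faithfully on torsion, and $(f,f^\dagger)$ is adjoint whenever both lie in $\End(T)$.

A semiabelian variety with exactly $n$ points of $n$-torsion for every $n$ is isomorphic to $\Gm$. So Theorem~\ref{duality} applies. The abelian variety $S(A)$ has dimension $g$, by counting torsion. Define $\rho$ by applying the functor $S$ and extending $\QQ$-linearly, and take the isogeny given by the theorem. These algebraic data descend to a countable algebraically closed subfield of $\U$, which we embed in $\CC$.
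\end{proof}

\subsection{A K\"ahler threefold}\label{sec:threefold}
Let $K$ be a totally imaginary number field of degree $2g$. A \emph{type} of $K$ is a set $\Psi$ of embeddings $K\to\CC$ containing exactly one from each complex conjugate pair. It is \emph{induced} from a subfield $F$ if it consists of all the extensions of the members of a type of $F$. A \emph{CM field} is a totally imaginary quadratic extension of a totally real field.

Types correspond to the $K$-linear complex structures on $K\otimes\RR$. Namely, write $K\otimes\CC=\bigoplus_\psi V_\psi$ as a sum of eigenlines for $K$, and take $\bigoplus_{\psi\in\Psi}V_\psi$ as the $(1,0)$-part. In particular, a $g$-dimensional torus with an action of $K$ up to isogeny has a type, which records the action of $K$ on its Lie algebra.

\begin{fact}[Shimura--Taniyama {\cite[\S\S5--6]{shimura}}]\label{ST}
Such a torus is an abelian variety if and only if its type is induced from a CM subfield of $K$.
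\end{fact}

Suppose $\iota$ is an involution of $K$, and $E$ is an alternating $\QQ$-bilinear form on $K$ with $E(zx,y)=E(x,\iota(z)y)$. Then $V_\psi$ is orthogonal to every eigenline other than $V_{\psi\circ\iota}$. Hence
\begin{equation}\label{oneone}
E\text{ is of type }(1,1)\text{ for }\Psi\quad\text{whenever}\quad\Psi\circ\iota=\overline\Psi.
\end{equation}

\begin{corollary}\label{cmtype}
In the situation of Proposition~\ref{necessary}, suppose $K\subseteq\End^0(T)$ is a totally imaginary field of degree $2g$ that is stable under $\dagger$. Then $K$ has a type $\Psi$, induced from a CM subfield, with $\Psi\circ\dagger=\overline\Psi$.
\end{corollary}

\begin{proof}
Let $\Psi$ be the type of $\mathcal A$. It is induced from a CM subfield by Fact~\ref{ST}. The action $z\mapsto\rho(z)^\vee$ on $\operatorname{Lie}(\mathcal A^\vee)=H^1(\mathcal A,\OO)$ has characters $\overline\Psi$. The action $z\mapsto\rho(z^\dagger)$ on $\operatorname{Lie}(\mathcal A)$ has characters $\Psi\circ\dagger$. The differential of $\lambda$ is an isomorphism between these two representations.
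\end{proof}

Here is the example. Let $K=\QQ(\theta)$, where $\theta^2=1+i$. This is a quadratic extension of $\QQ(i)$; let $\iota$ be its automorphism $\theta\mapsto-\theta$. Fix $\alpha\in\CC$ with $\alpha^2=1+i$. The four embeddings of $K$ send $\theta$ to $\pm\alpha$ and $\pm\overline\alpha$. Let $\Phi$ consist of $\theta\mapsto\alpha$ and $\theta\mapsto-\overline\alpha$. Then $\Phi$ is a type with $\Phi\circ\iota=\overline\Phi$. Set
$$T=\CC^2/\Phi(\ZZ[\theta]),\qquad E(x,y)=\operatorname{Tr}_{K/\QQ}\big(\theta x\,\iota(y)\big).$$
The form $E$ is alternating, nondegenerate and integral on $\ZZ[\theta]$, and it satisfies $E(zx,y)=E(x,\iota(z)y)$. By \eqref{oneone} it is the Chern class of a line bundle $L$ on $T$. The involution $\dagger$ of $L$ restricts to $\iota$ on $K$.

\begin{theorem}\label{threefold}
For this $T$ and $L$, the compact K\"ahler threefold $\PP(\OO\oplus L)$ is not interpretable in $\dcf$.
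\end{theorem}

\begin{proof}
The projectivisation of a vector bundle over a compact K\"ahler manifold is K\"ahler. Suppose the threefold were interpretable, and let $\Psi$ be the type given by Corollary~\ref{cmtype}.

The only quadratic subfield of $K$ is $\QQ(i)$. Indeed, a second one would give $1+i=dz^2$ with $d\in\QQ$ and $z\in\QQ(i)$, and taking norms would make $2$ a rational square. In particular $K$ has no real quadratic subfield, and its only CM subfield is $\QQ(i)$. So $\Psi$ is induced from $\QQ(i)$. But $\iota$ fixes $\QQ(i)$ pointwise, and therefore $\Psi\circ\iota=\Psi\neq\overline\Psi$, a contradiction.
\end{proof}

\subsection{Kodaira surfaces}
So far we have only used part (a) of Proposition~\ref{weights}. Part (b) gives an obstruction for non-K\"ahler manifolds.

\begin{theorem}\label{kodaira}
Let $L$ be a line bundle of nonzero degree on an elliptic curve $T$, and let $0<|q|<1$. Then $Y=L^\times/q^{\ZZ}$ is not interpretable in $\dcf$.
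\end{theorem}

\begin{proof}
The surface $Y$ is a principal bundle over $T$ under the elliptic curve $F=\CC^\times/q^{\ZZ}$. So $T$ and $F$ are covered by $Y$. The compact manifold $P=P_L/q^{\ZZ}$ is a biextension of $T\times T$ by $F$ with holomorphic operations, and it is covered by $Y$ through \eqref{cover}. The roots of unity inject into $F$. So, by Lemma~\ref{analytic}(b), the Weil pairings of $P$ take values of unbounded order.

Let $P'$ be the biextension of $F\times F$ by $\CC^\times$ attached to an ample line bundle on $F$. It is nondegenerate. It is also an algebraic variety, so it is covered by $\PP^1$, hence by $F$, and hence by $Y$.

Suppose $Y$ were interpretable, and transfer $P$ and $P'$ together to $\U$. Let $C$ be the copy of $F$. Proposition~\ref{weights}(a), applied to the copy of $P'$, shows that $D(C)$ has torsion of bounded exponent and so is trivial. Proposition~\ref{weights}(b), applied to the copy of $P$, then shows that a single integer kills all the values of its Weil pairings. This is a contradiction.
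\end{proof}

\subsection{Algebraic models}
We now turn to the converse of Corollary~\ref{cmtype}. Recall that a torus is \emph{simple} if it has no nonzero proper subtorus.

\begin{lemma}\label{subvarieties}
Let $T$ be a simple nonalgebraic torus. Every irreducible analytic subset $Y\subseteq T^n$ is a translate of the image of an endomorphism of $T^n$, and $Y$ has no analytic subset of codimension one.
\end{lemma}

\begin{proof}
In the abelian category of complex tori up to isogeny, $T^n$ is semisimple. So its subtori are images of endomorphisms, and its subquotients are isogenous to powers of $T$. In particular, no nonzero subquotient is an abelian variety. By Ueno's theorem \cite[\S10]{ueno}, the quotient of $Y$ by its connected stabiliser lies in a translate of an abelian subvariety of the quotient torus. It is therefore a point, and $Y$ is a translate of a subtorus. Finally, all these subtori have dimension divisible by $\dim T$, which is at least $2$.
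\end{proof}

\begin{remark}\label{torusalone}
The groups $\RR/\ZZ$ and $\CC^\times$ are abstractly isomorphic. An isomorphism between them gives a bijection
$$T=\Lambda\otimes(\RR/\ZZ)\to\Lambda\otimes\CC^\times$$
that takes translates of subtori of $T^n$ to translates of algebraic subgroups. So, by Lemma~\ref{subvarieties}, a simple nonalgebraic torus is interpretable in the complex field. The role of the line bundle in Theorem~\ref{threefold} is, in part, to exclude such interpretations.
\end{remark}

\begin{theorem}\label{criterion}
Let $T$, $K$, $L$ and $X=\PP(\OO\oplus L)$ be as in Theorem~\ref{criterion-intro}. Then conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of that theorem are equivalent.
\end{theorem}

\begin{proof}
Condition (ii) interprets $X$ in $\CC$, which is the constant field of a differentially closed field. So (ii) implies (i). That (i) implies (iii) is Corollary~\ref{cmtype}.

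Assume (iii). Since $H_1(T,\QQ)$ is one-dimensional over $K$, the type $\Psi$ defines a second complex structure on the real torus underlying $T$. Call the resulting complex torus $T'$. It is an abelian variety by Fact~\ref{ST}, and the endomorphisms of $T$ remain holomorphic on it.

Give $L$ a hermitian metric with translation invariant curvature, and let $\nabla$ be the Chern connection. The curvature is a constant multiple of the form $E=c_1(L)$, so by \eqref{oneone} it is of type $(1,1)$ on $T'$ as well. The $(0,1)$-part of $\nabla$ with respect to $T'$ therefore makes the underlying smooth line bundle into a holomorphic line bundle $L'$ on $T'$. The projective variety $X'=\PP(\OO\oplus L')$ has the same underlying smooth manifold as $X$. By Chow's theorem, it suffices to show that every irreducible analytic subset $Z\subseteq X^n$ is analytic in $(X')^n$.

Let $Y$ be the image of $Z$ in $T^n$. By Lemma~\ref{subvarieties} it is a translate of a subtorus for both complex structures, and for the original one it has no divisors. Let $\pi:W\to Y$ be the restriction of $X^n\to T^n$ over $Y$. This is a fibre product of $\PP^1$-bundles. For $d\geq0$ we have
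$$\mathcal V:=\pi_*\OO_W(d,\dots,d)=\bigoplus_{j\in J}M_j,$$
where $J$ is finite and each $M_j$ is a tensor product of powers of the pullbacks of $L$ along the $n$ coordinate maps $Y\to T$. Let $\mathcal I_Z$ be the ideal sheaf of $Z$ in $W$. By relative ampleness and the compactness of $Y$, we can choose $d$ so that $Z$ is the common zero set of the local sections of
$$\mathcal F:=\pi_*\mathcal I_Z(d,\dots,d)\subseteq\mathcal V.$$
Since $Z$ is reduced and irreducible and maps onto $Y$, the quotient $\mathcal V/\mathcal F$ is torsion-free.

Choose $I\subseteq J$ so that the projection $\mathcal F\to\bigoplus_{i\in I}M_i$ is an isomorphism outside a proper analytic subset of $Y$. There, $\mathcal F$ is the graph of a matrix of holomorphic maps $s_{ij}:M_i\to M_j$, for $i\in I$ and $j\in J\setminus I$. The excluded set has codimension at least two, so the $s_{ij}$ extend to $Y$. As $\mathcal V/\mathcal F$ is torsion-free, $\mathcal F$ is the graph of the extended matrix everywhere.

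We claim that each $s=s_{ij}$ is parallel for the connection induced by $\nabla$. We may assume $s\neq0$. Then $s$ vanishes nowhere, since $Y$ has no divisors. The curvature of $M_j\otimes M_i^{-1}$ is thus both exact and translation invariant, so it is zero. Hence $\log\|s\|^2$ is pluriharmonic on the compact manifold $Y$, and therefore constant. So $\nabla s=(\partial\log\|s\|^2)\otimes s=0$, as claimed.

Parallel sections are holomorphic for the second complex structure too. So $\mathcal F$ remains a holomorphic subbundle of $\mathcal V$ for that structure, and its common zero set $Z$ is analytic in $(X')^n$. This proves (ii).
\end{proof}

\begin{remark}\label{bothoccur}
Suppose a field $K$ of degree $2g$ acts up to isogeny on a nonalgebraic torus $T$ of prime dimension $g$. The sum of the subtori isogenous to a given simple subtorus is $K$-stable, so it is all of $T$. Thus $T$ is isogenous to a power of a simple torus. That torus is not an elliptic curve, so $T$ is itself simple. The division algebra $\End^0(T)$ acts on $H_1(T,\QQ)$, and so equals $K$ by dimension. Theorem~\ref{criterion} therefore applies to the torus of Theorem~\ref{threefold}, for which its conditions fail.

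For a case where they hold, let $K=\QQ(\sqrt[3]2,i)$, and let $\iota$ fix $\sqrt[3]2$ and send $i$ to $-i$. Let $\Phi$ consist of the embedding that is real on $\sqrt[3]2$ and fixes $i$, together with the two that are nonreal on $\sqrt[3]2$ and send $i$ to $-i$. This is a type with $\Phi\circ\iota=\overline\Phi$. It is not induced from $\QQ(i)$, the only CM subfield of $K$, so $T=\CC^3/\Phi(\OO_K)$ is nonalgebraic. By \eqref{oneone}, the form $\operatorname{Tr}_{K/\QQ}(ix\,\iota(y))$ is the Chern class of a nondegenerate line bundle $L$ on $T$, with $\dagger=\iota$. Either type induced from $\QQ(i)$ satisfies (iii). The nonalgebraic fourfold $\PP(\OO\oplus L)$ is thus a reduct of a smooth projective variety.
\end{remark}

\end{document}
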